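\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\wpn}{\chi_c}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{Typical structure of $H$-free graphs. Small exotic examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{$H$-free} if none of its induced subgraphs is a copy of $H$. Reed and Scott conjectured that, for every $H$, the $H$-freeness of a typical $H$-free graph is certified by a vertex partition of a prescribed kind. Norin and Yuditsky~\cite{NY2} found infinitely many counterexamples by combining a randomized construction with their structure theory for hereditary families.

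We give a short elementary proof of their theorem with explicit graphs $H$. Each consists of an isolated vertex and a four-cycle with a pendant path of positive even length. The smallest has seven vertices.
\end{abstract}

\section{Introduction}

A family of graphs is \emph{hereditary} if it contains every graph isomorphic to an induced subgraph of one of its members. An example is the family $\Forb(H)$ of \emph{$H$-free} graphs, those with no induced copy of a given graph $H$. We write $\mc{F}^n$ for the set of members of a family $\mc{F}$ on the vertex set $[n]=\{1,\ldots,n\}$. \emph{Almost every} graph in $\mc{F}$ has a given property if the proportion of graphs in $\mc{F}^n$ that have it tends to one as $n\to\infty$. The path, the cycle and the edgeless graph on $k$ vertices are denoted by $P_k$, $C_k$ and $S_k$, and the complement of a graph $J$ by $\bar{J}$. Partitions are ordered, and their parts may be empty.

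Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost every $C_3$-free graph is bipartite. Pr\"omel and Steger~\cite{PS91} proved that almost every $C_4$-free graph splits into a clique and a stable set. In both cases a vertex partition explains why the forbidden graph is absent. Reed and Scott conjectured that this always happens, and we recall their conjecture in the terminology of~\cite{NY2}.

A \emph{pattern} of \emph{size} $k$ is a sequence $\mf{F}=(\mc{F}_1,\ldots,\mc{F}_k)$ of hereditary families. The family $\mc{P}(\mf{F})$ consists of the graphs $G$ with a vertex partition $(X_1,\ldots,X_k)$ in which $G[X_i]\in\mc{F}_i$ for all $i$. The pattern is \emph{$H$-free} if $H\notin\mc{P}(\mf{F})$. It is \emph{sharply $H$-free} if, in addition, every minimal non-member of each $\mc{F}_i$ occurs in $H$. It is \emph{proper} if each $\mc{F}_i$ contains graphs of all orders. By Ramsey's theorem, each family in a proper pattern contains all complete graphs or all edgeless graphs.

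Let $\mc{H}(s,t)$ be the family of graphs with a vertex partition into $s$ stable sets and $t$ cliques. The \emph{witnessing partition number} $\wpn(H)$ is the largest value of $s+t$ for which $H\notin\mc{H}(s,t)$. A \emph{clean $H$-free profile} of a graph $G$ is a proper, sharply $H$-free pattern $\mf{F}$ of size $\wpn(H)$ with $G\in\mc{P}(\mf{F})$.

\begin{conj}[Reed and Scott, see~\cite{NY2}]\label{c:RS}
Let $H$ be any graph. Then a clean $H$-free profile exists for almost every graph in $\Forb(H)$.
\end{conj}

The conjecture is true when $H$ is a complete graph~\cite{KPR}, a cycle~\cite{EKR,PS91,PS92,BB,KKOT,Reed} or a tree~\cite{RY}. Norin and Yuditsky refuted it in the following strong form.

\begin{thm}[{\cite[Theorem 1.3]{NY2}}]\label{t:NY}
For infinitely many graphs $H$, almost every $H$-free graph has no clean $H$-free profile.
\end{thm}

Their graphs $H$ are assembled from random partitions and have more than $10^{27}$ vertices.\footnote{In~\cite[Lemma 4.1]{NY2} there are $(l-k)k+l$ vertices, where $l\geq 500k$ and $k^{3/2}\geq 3600\,l$. This forces $k>3\cdot 10^{12}$.} Their analysis uses the structure theorems of~\cite{NY1}, which in turn rest on the work of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM}. We know of no other proof.

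For $l\geq 3$, let $H_l$ be obtained from the path $v_1v_2\ldots v_{2l}$ by adding the edge $v_1v_4$ and an isolated vertex $v_0$. We prove the following statement, which contains Theorem~\ref{t:NY}.

\begin{thm}\label{t:main}
For every $l\geq 3$ we have $\wpn(H_l)=l$, and the proportion of graphs in $\Forb^n(H_l)$ that have a clean $H_l$-free profile is $O(n^{2-2l})$.
\end{thm}

The reason the conjecture fails is the one discovered in~\cite{NY2}, and the rate $n^{2-2l}$ is the same as there. A graph covered by $l$ cliques stays $H$-free when one edge is deleted from every clique, provided that the deleted edges are suitably placed. A clean profile allows such a deletion in only one large clique. The first option can be exercised in about $n^{2l}$ ways, and the second in about $n^2$.

What is new is the choice of $H$, and the proof that the deletions create no copy of it. In~\cite{NY2} the graph $H$ is required to have exactly one partition into $l$ sets with at most one non-edge each, and the random construction serves to exclude all others. Our graphs have several such partitions. A count of vertices shows that each of them involves two non-edges, and the absence of $K_{2,3}$ then disposes of all of them at once (Lemma~\ref{l:free}). We also observe that the typical structure of $H$-free graphs need not be determined, since a lower bound on their number suffices. Apart from Ramsey's theorem, the only result we use is a tail bound for the binomial distribution. The other results of~\cite{NY2}, such as those on homogeneous sets and on critical graphs, are not considered here.

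Section~\ref{s:tools} contains two counting estimates that do not involve $H$. In Section~\ref{s:examples} we list the properties of $H$ that we need and deduce Theorem~\ref{t:main} from them. In Section~\ref{s:construction} we check that $H_l$ has these properties.

\section{Counting tools}\label{s:tools}

Fix $l\geq 3$. Throughout, $n$ is large, and implicit constants depend only on $l$. We compare two families of graphs.
\begin{itemize}
\item A graph is in $\mc{A}$ if it has a vertex partition $(X_1,\ldots,X_l)$ such that each $X_i$ contains exactly one non-edge $e_i$, and both vertices of $e_i$ are adjacent to both vertices of $e_j$ whenever $i\neq j$.
\item A graph is in $\mc{B}$ if it has a vertex partition $(X_1,\ldots,X_l)$ such that each $X_i$ contains at most one non-edge, and at most one $X_i$ contains an induced $P_3$.
\end{itemize}
The family $\mc{A}$ comes from the proof of~\cite[Theorem 3.4]{NY2}. The methods of this section are standard, and similar estimates appear in~\cite{NY1,RY}.

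Given a partition $\mc{X}=(X_1,\ldots,X_l)$ of $[n]$, the number of pairs of vertices lying in different parts is
\begin{equation}\label{e:cross}
m(\mc{X})=\frac12\Big(n^2-\sum_{i=1}^l|X_i|^2\Big)
=q-\frac12\sum_{i=1}^l\Big(|X_i|-\frac nl\Big)^2,
\qquad\text{where } q=\Big(1-\frac1l\Big)\frac{n^2}{2}.
\end{equation}
Call $\mc{X}$ \emph{equitable} if the sizes of its parts differ by at most one. Let $M$ be the largest multinomial coefficient $n!/(n_1!\cdots n_l!)$ with $n_1+\dots+n_l=n$. The maximum is attained when the $n_i$ differ by at most one. Hence there are at least $M$ equitable partitions, while at most $M$ partitions have any given sequence of part sizes.

\begin{lem}\label{l:upper}
$|\mc{B}^n|=O(n^2M2^q)$.
\end{lem}

\begin{proof}
A graph with at most one non-edge and no induced $P_3$ is complete or isomorphic to $S_2$. So, for a fixed partition $\mc{X}$, there are at most $l\cdot n^2\cdot 2^{l-1}$ ways to choose the edges inside the parts: we choose the part that may contain $P_3$, then its non-edge if it has one, and then one of at most two graphs on each other part. The edges between the parts can be chosen in $2^{m(\mc{X})}$ ways. Grouping the partitions by their part sizes and using~\eqref{e:cross}, we get
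\[
\sum_{\mc{X}}2^{m(\mc{X})}
\leq M2^q\Big(\sum_{k\in\mathbb{Z}}2^{-(k-n/l)^2/2}\Big)^l
\leq M2^q\Big(2\sum_{j\geq 0}2^{-j^2/2}\Big)^l=O(M2^q).\qedhere
\]
\end{proof}

For the lower bound we must avoid counting a graph too many times. We use Hoeffding's inequality~\cite{Hoeffding}: a binomial random variable $Z$ with $k\geq1$ trials satisfies $\Pr[\,|Z-\mathbb{E}Z|\geq\lambda\,]\leq 2e^{-2\lambda^2/k}$ for all $\lambda>0$.

\begin{lem}\label{l:lower}
$|\mc{A}^n|=\Omega(n^{2l}M2^q)$.
\end{lem}

\begin{proof}
A \emph{frame} is an equitable partition $\mc{X}=(X_1,\ldots,X_l)$ of $[n]$ together with a two-element set $e_i\subseteq X_i$ for each $i$. There are $\Omega(n^{2l}M)$ frames. Fix one, and put $W=e_1\cup\dots\cup e_l$. Say that a graph \emph{fits} the frame if it satisfies the definition of $\mc{A}$ with these $X_i$ and $e_i$. This prescribes the pairs inside each $X_i$ and inside $W$, and leaves all other pairs free. By~\eqref{e:cross}, the number of graphs that fit the frame is
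\[
2^{m(\mc{X})-4\binom l2}=\Omega(2^q).
\]

Choose one of these graphs uniformly at random. For distinct vertices $u,v$, let $c(u,v)$ be the number of other vertices adjacent to neither of them. Consider $w\notin W\cup\{u,v\}$. If $w$ shares a part with $u$ or $v$, then it does not contribute to $c(u,v)$. Otherwise it contributes with probability $1/4$, independently for different $w$. Thus $c(u,v)$ differs by at most $|W|=2l$ from a binomial random variable with at most $n$ trials, whose mean is
\[
\frac{(l-1)n}{4l}+O(1)\ \text{ if $u$ and $v$ share a part,}\qquad
\frac{(l-2)n}{4l}+O(1)\ \text{ otherwise.}
\]
By Hoeffding's inequality with $\lambda=n/(10l)$ and the union bound, the following holds with probability at least $1-n^2e^{-\Omega(n)}\geq 1/2$.
\begin{itemize}
\item[$(\star)$] Two distinct vertices $u,v$ share a part if and only if $c(u,v)>(2l-3)n/(8l)$.
\end{itemize}
Consequently there are $\Omega(n^{2l}M2^q)$ pairs consisting of a frame and a graph that fits it and satisfies $(\star)$. In such a pair the graph determines the parts up to their order, by $(\star)$, and $e_i$ is then the only non-edge in $X_i$. So each graph lies in at most $l!$ pairs, and the lemma follows.
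\end{proof}

\section{Counterexamples to the Reed--Scott conjecture}\label{s:examples}

Call a graph $H$ \emph{$l$-tight} if it has the following three properties.
\begin{description}
\item[(T1)] $H$ is bipartite and has $2l+1$ vertices, one of which is isolated. No two vertices of $H$ have three common neighbors.
\item[(T2)] For each $J\in\{S_3,\bar{P}_3,C_4\}$, there is a partition of $V(H)$ into a set inducing $J$ and $l-1$ cliques.
\item[(T3)] There is a partition of $V(H)$ into a set inducing $P_3$, a set inducing $S_2$, and $l-2$ cliques.
\end{description}
Properties (T2) and (T3) are modeled on conditions (ARS2) and (ARS3) of~\cite{NY2}. The next lemma is verified in Section~\ref{s:construction}.

\begin{lem}\label{l:exist}
For every $l\geq 3$ the graph $H_l$ is $l$-tight.
\end{lem}

We first show that an $l$-tight graph leaves little room for clean profiles.

\begin{lem}\label{l:profile}
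If $H$ is $l$-tight, then $\wpn(H)=l$, and every graph with a clean $H$-free profile belongs to $\mc{B}$.
\end{lem}

\begin{proof}
The cliques of $H$ have at most two vertices, so $H\notin\mc{H}(0,l)$. On the other hand, $H$ lies in $\mc{H}(2,0)$ by (T1), in $\mc{H}(1,l-1)$ by (T2) with $J=S_3$, and in $\mc{H}(0,l+1)$ by (T2) with $J=\bar{P}_3$. Therefore
\begin{equation}\label{e:types}
H\in\mc{H}(s,t)\quad\text{whenever } s+t\geq l \text{ and } (s,t)\neq(0,l).
\end{equation}
In particular, $\wpn(H)=l$.

Let $\mf{F}=(\mc{F}_1,\ldots,\mc{F}_l)$ be any proper $H$-free pattern. We show that $\mc{P}(\mf{F})\subseteq\mc{B}$. If some $\mc{F}_i$ contained all edgeless graphs, then $\mc{P}(\mf{F})$ would contain $\mc{H}(s,l-s)$ for some $s\geq 1$, and so would contain $H$ by~\eqref{e:types}. Hence every $\mc{F}_i$ contains all complete graphs.

It now follows from (T2) that no $\mc{F}_i$ contains $S_3$, $\bar{P}_3$ or $C_4$. Every graph with at least two non-edges has one of these as an induced subgraph. Indeed, two non-edges with a common end span $S_3$ or $\bar{P}_3$, and if all non-edges are pairwise disjoint, then any two of them span $C_4$. So every graph in every $\mc{F}_i$ has at most one non-edge.

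Finally, a hereditary family that contains $P_3$ also contains $S_2$. By (T3), at most one $\mc{F}_i$ contains $P_3$. Thus $\mc{P}(\mf{F})\subseteq\mc{B}$.
\end{proof}

The following lemma is the key step.

\begin{lem}\label{l:free}
If $H$ is $l$-tight, then $\mc{A}\subseteq\Forb(H)$.
\end{lem}

\begin{proof}
Let $G\in\mc{A}$, with parts $X_i$ and non-edges $e_i$, and suppose that $H$ is an induced subgraph of $G$. Put $Y_i=X_i\cap V(H)$. Since $H$ has $2l+1$ vertices, we may assume that $|Y_1|\geq 3$. The set $Y_1$ contains no triangle and no non-edge other than $e_1$. Hence $Y_1=e_1\cup\{x\}$, where $x$ is adjacent to both vertices of $e_1$.

If $e_j\subseteq Y_j$ for some $j\geq 2$, then the two vertices of $e_1$ have three common neighbors in $H$, namely $x$ and the two vertices of $e_j$. This contradicts (T1). So $Y_2,\ldots,Y_l$ are cliques, each with at most two vertices. Together they have $2l-2$ vertices, and so each of them is an edge. But now every vertex of $H$ has a neighbor in $H$, which again contradicts (T1).
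\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:NY} and~\ref{t:main}]
Let $l\geq3$. By Lemma~\ref{l:exist}, we may apply Lemmas~\ref{l:profile} and~\ref{l:free} to $H_l$. They show that $\wpn(H_l)=l$, and that the proportion of graphs in $\Forb^n(H_l)$ with a clean $H_l$-free profile is at most $|\mc{B}^n|/|\mc{A}^n|$. By Lemmas~\ref{l:upper} and~\ref{l:lower} this ratio is $O(n^{2-2l})$, which proves Theorem~\ref{t:main}. The ratio tends to zero and the graphs $H_l$ have distinct orders, so Theorem~\ref{t:NY} follows.
\end{proof}

\section{The construction}\label{s:construction}

Recall that $H_l$ has vertices $v_0,v_1,\ldots,v_{2l}$, and that its edges are $v_1v_4$ and $v_iv_{i+1}$ for $1\leq i\leq 2l-1$.

\begin{proof}[Proof of Lemma~\ref{l:exist}]
The vertex $v_0$ is isolated, and every edge joins two vertices whose indices have opposite parity. Two vertices with three common neighbors would give three different cycles, whereas $v_1v_2v_3v_4$ is the only cycle of $H_l$. This proves (T1).

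The partitions required by (T2) and (T3) are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|c}
\text{graphs} & \text{sets inducing them} & \text{cliques} & \text{number of cliques}\\ \hline
S_3 & \{v_0,v_1,v_{2l}\} & v_2v_3,\ \ldots,\ v_{2l-2}v_{2l-1} & l-1\\
\bar{P}_3 & \{v_0,v_1,v_2\} & v_3v_4,\ \ldots,\ v_{2l-1}v_{2l} & l-1\\
C_4 & \{v_1,v_2,v_3,v_4\} & \{v_0\},\ v_5v_6,\ \ldots,\ v_{2l-1}v_{2l} & l-1\\
P_3,\ S_2 & \{v_1,v_2,v_3\},\ \{v_0,v_4\} & v_5v_6,\ \ldots,\ v_{2l-1}v_{2l} & l-2
\end{array}
\]
In the first row, $v_1$ and $v_{2l}$ are non-adjacent because $l\geq 3$.
\end{proof}

\begin{thebibliography}{ABBM11}

\bibitem[ABBM11]{ABBM}
N.~Alon, J.~Balogh, B.~Bollob\'as and R.~Morris.
The structure of almost all graphs in a hereditary property.
\emph{J. Combin. Theory Ser. B}, 101:85--110, 2011.

\bibitem[BB11]{BB}
J.~Balogh and J.~Butterfield.
Excluding induced subgraphs: critical graphs.
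\emph{Random Structures Algorithms}, 38:100--120, 2011.

\bibitem[EKR76]{EKR}
P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild.
Asymptotic enumeration of $K_n$-free graphs.
In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II}, pages 19--27, 1976.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[KKOT15]{KKOT}
J.~Kim, D.~K\"uhn, D.~Osthus and T.~Townsend.
Forbidding induced even cycles in a graph: typical structure and counting.
arXiv:1507.04944, 2015.

\bibitem[KPR87]{KPR}
Ph.~G. Kolaitis, H.~J. Pr\"omel and B.~L. Rothschild.
$K_{l+1}$-free graphs: asymptotic structure and a $0$--$1$ law.
\emph{Trans. Amer. Math. Soc.}, 303:637--671, 1987.

\bibitem[NY20a]{NY1}
S.~Norin and Y.~Yuditsky.
Typical structure of hereditary graph families. I. Apex-free families.
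arXiv:2007.00686, 2020. Published in \emph{Random Structures Algorithms}, 66(1):e21271.

\bibitem[NY20b]{NY2}
S.~Norin and Y.~Yuditsky.
Typical structure of hereditary graph families. II. Exotic examples.
arXiv:2007.00688, 2020. Published in \emph{Random Structures Algorithms}. Our references are to the arXiv version.

\bibitem[PS91]{PS91}
H.~J. Pr\"omel and A.~Steger.
Excluding induced subgraphs: quadrilaterals.
\emph{Random Structures Algorithms}, 2:55--71, 1991.

\bibitem[PS92]{PS92}
H.~J. Pr\"omel and A.~Steger.
Almost all Berge graphs are perfect.
\emph{Combin. Probab. Comput.}, 1:53--79, 1992.

\bibitem[Ree25]{Reed}
B.~Reed.
The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle.
arXiv:2506.03544, 2025.

\bibitem[RY25]{RY}
B.~Reed and Y.~Yuditsky.
Typical $T$-free graphs.
arXiv:2506.01067, 2025.

\end{thebibliography}

\end{document}
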